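\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\GSR}{GSR}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sign}{sign}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\CS}{\mathcal C^{(k)}_{S_1,\ldots,S_k}}
\newcommand{\NS}{\mathcal N^{(k)}_{S_1,\ldots,S_k}}

\title{Ranks of Cumulant Tensors and Multi-Trek Separation}
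\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a linear structural equation model, the generic rank of a submatrix of the covariance matrix is the size of a smallest trek-separating set. We prove the corresponding theorem for cumulants of every order $k$. The slice rank, partition rank and geometric rank of a cumulant subtensor are all generically equal to the size of a smallest $k$-trek separator. Its $G$-stable rank is generically equal to the value of a maximum fractional flow of $k$-treks, which tells us exactly when all $\mathrm{SL}$-invariants of the subtensor vanish. The graph may have cycles and hidden variables, and the index sets may have different sizes. This strengthens the determinantal criterion of Robeva and Seby, which we also correct for odd $k$. Finally, we disprove their conjecture on moment tensors for every $k\ge4$.
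\end{abstract}

\noindent Keywords: graphical models, trek separation, higher-order cumulants, slice rank.\\
MSC2020 Subject Classification: 62R01, 62H22, 15A69.

\section{Introduction}

One way to learn a causal graph from observational data is to look for algebraic constraints on the distribution and translate them into statements about the graph. Let $G=(V,\mathcal D)$ be a directed graph on $V=[p]$. Its \emph{linear structural equation model} consists of the random vectors $X$ with
\begin{equation}\label{eq:sem}
X_v=\sum_{u\to v\in\mathcal D}\lambda_{uv}X_u+\varepsilon_v,\qquad v\in V,
\end{equation}
where the errors $\varepsilon_v$ are centered and independent.

For covariances, the basic translation is the trek separation theorem of Sullivant, Talaska and Draisma \cite{STD}, extended to graphs with cycles in \cite{DST}. The generic rank of a submatrix $\Sigma_{S_1,S_2}$ equals the least number of vertices needed to block all treks between $S_1$ and $S_2$. Thus a low rank reveals a bottleneck in the graph and measures its width.

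Non-Gaussian errors carry further information about $G$ \cite{Shimizu}, which can be read from the cumulant tensors $\mathcal C^{(k)}$. Robeva and Seby \cite{RS} introduced $k$-treks to describe these tensors. Their main result \cite[Theorem~18]{RS} concerns an acyclic graph and sets $S_1,\ldots,S_k$ of a common size $n$. It states that the combinatorial hyperdeterminant of $\CS$ vanishes on the model exactly when every system of $n$ $k$-treks has a sided intersection. (All our references to \cite{RS}, including the corrections, are to the arXiv text.) They also defined $k$-trek separation, and observed that for $k\ge3$ a vanishing determinant need not come from a small separator \cite[Remark~25]{RS}. Their criterion therefore does not detect bottlenecks.

Later work uses the case $n=1$ to learn hidden common causes \cite{LRW}, and studies separation as a sufficient condition in partly nonlinear models \cite{Wang}. Defining equations for third-order moments of polytrees are found in \cite{ADGHR}. We know of no earlier result that recovers the size of a smallest $k$-trek separator from $\CS$ when $k\ge3$.

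In this paper we obtain such a result. Let $\nu$ be the largest number of $k$-treks without sided intersection, let $\tau$ be the size of a smallest separator, and let $\nu^*=\tau^*$ be their common fractional relaxation. Then $\nu\le\nu^*=\tau^*\le\tau$. These numbers coincide for $k=2$ but not in general, and the determinant only tests whether $\nu=n$. Our main result (Theorem~\ref{thm:main}) identifies the other two: generically,
\[
\text{slice rank}=\text{partition rank}=\text{geometric rank}=\tau,
\qquad
G\text{-stable rank}=\nu^*=\tau^*.
\]
This holds for all $k\geq 2$, all directed graphs and all sets $S_i$. Only the edge weights need to be generic. The errors may have any fixed distributions with nonzero $k$-th cumulants.

The proof rests on a statement about generic linear combinations of given rank-one tensors (Theorem~\ref{thm:rankone}). For matrices, that statement is Lov\'asz's theorem on spaces spanned by rank-one matrices \cite{Lovasz}. For coordinate tensors whose positions form an antichain, its slice rank part is due to Sawin and Tao \cite{ST}. Our lower bounds come from a dimension count for the geometric rank of Kopparty, Moshkovitz and Zuiddam \cite{KMZ}, carried out over the rings $\C[t]/(t^m)$. The use of these rings is suggested by Musta\c{t}\u{a}'s description of log canonical thresholds by jets \cite{Mustata}, and by Jiang's comparison of such thresholds with Derksen's $G$-stable rank \cite{Derksen,Jiang}.

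Section~\ref{sec:background} reviews cumulants and tensor ranks. Section~\ref{sec:directed} proves the main theorem and then returns to determinants, where the criterion of \cite{RS} needs a correction for odd $k$. Section~\ref{sec:hidden} allows hidden variables. Section~\ref{sec:moments} disproves the conjecture of \cite{RS} on moment tensors, and Section~\ref{sec:conclusion} lists remaining questions. Two standard lemmas are proved in the appendix.

\section{Background}\label{sec:background}

\subsection{Cumulants of linear structural equation models}

The graph $G$ may have directed cycles but has no self-loops. Let $\Lambda=(\lambda_{uv})$ be supported on $\mathcal D$, with $I-\Lambda$ invertible, and put $B=(I-\Lambda)^{-1}$. Then \eqref{eq:sem} gives $X=B^T\varepsilon$. Fix $k\ge2$. By multilinearity, the $k$-th cumulant tensors $\mathcal C^{(k)}$ of $X$ and $\mathcal E^{(k)}$ of $\varepsilon$ satisfy
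\begin{equation}\label{eq:tucker}
\mathcal C^{(k)}_{s_1,\ldots,s_k}=\sum_{v_1,\ldots,v_k}\mathcal E^{(k)}_{v_1,\ldots,v_k}B_{v_1s_1}\cdots B_{v_ks_k}.
\end{equation}
For independent errors $\mathcal E^{(k)}$ is diagonal, and we write $c_v$ for its diagonal entries. Let $\mathcal M^{(k)}(G)$ be the set of tensors \eqref{eq:tucker} with $\Lambda$ as above and $c\in\R^V$. Every positive vector $c$ is realized by scaled centered Poisson errors, so the tensors of actual distributions are Zariski dense in this set.

Let $S_1,\ldots,S_k\subseteq V$ be nonempty; they need not be disjoint. We regard the subtensor indexed by these sets as a multilinear form on $\C^{S_1}\times\cdots\times\C^{S_k}$. Then
\begin{equation}\label{eq:cp}
\CS=\sum_{v\in V}c_v\,f_{v,1}\otimes\cdots\otimes f_{v,k},
\qquad f_{v,i}(x)=\sum_{s\in S_i}B_{vs}x_s .
\end{equation}
A property is \emph{generic} if it holds outside a proper algebraic subset of the parameter space. In particular, it then holds for almost all real parameters.

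\subsection{Ranks of tensors}

Let $T$ be a multilinear form on $W_1\times\cdots\times W_k$, where $W_i=\C^{n_i}$.

\begin{definition}
The \emph{slice rank} $\SR(T)$ \cite{ST} is the least number of terms in an expression of $T$ as a sum of products of a linear form in one argument and a multilinear form in the others. The \emph{partition rank} $\PR(T)$ \cite{Naslund} is defined in the same way, allowing products of two multilinear forms in complementary nonempty sets of arguments. The \emph{geometric rank} \cite{KMZ} is
\[
\GR(T)=\operatorname{codim}\{(x_1,\ldots,x_{k-1}) : T(x_1,\ldots,x_{k-1},\cdot)=0\}.
\]
\end{definition}

\begin{definition}
Let $m\ge1$. An \emph{$m$-weighting} of $T$ consists of a basis $b_{i,1},\ldots,b_{i,n_i}$ of each $W_i$ and integers $w_i(j)\in\{0,\ldots,m\}$ such that
\begin{equation}\label{eq:weighting}
T(b_{1,j_1},\ldots,b_{k,j_k})=0\quad\text{whenever}\quad w_1(j_1)+\cdots+w_k(j_k)<m.
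\end{equation}
Its cost is $\sum_{i,j}w_i(j)$, and $\rho_m(T)$ denotes the least cost. The \emph{$G$-stable rank} is $\GSR(T)=\inf_m\rho_m(T)/m$.
\end{definition}

This agrees with Derksen's definition by \cite[Theorem~2.4]{Derksen}. The letter $G$ in the name refers to a group, not to our graph. All four ranks are invariant under changes of basis, and all equal matrix rank when $k=2$.

\begin{lemma}\label{lem:ranks}
Fix $n_1,\ldots,n_k$.
\begin{enumerate}
\item[(a)] We have $\rho_1=\SR$, and there is an integer $m_0$ such that $\GSR(T)=\rho_{m_0}(T)/m_0$ for all $T$.
\item[(b)] Each set $\{T:\rho_m(T)\le s\}$ is Zariski closed.
\item[(c)] We have $\GR\le\PR\le\SR$, and each set $\{T:\GR(T)\le s\}$ is Zariski closed.
\item[(d)] If all $n_i=n$, then $\GSR(T)<n$ if and only if every nonconstant homogeneous $\mathrm{SL}_n(\C)^k$-invariant polynomial vanishes at $T$.
\end{enumerate}
\end{lemma}

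Part (c) is proved in \cite{KMZ}, and part (d) is \cite[Proposition~2.6]{Derksen}. Parts (a) and (b) follow the arguments of \cite{ST,Derksen}; see Appendix~\ref{app}. By (a)--(c), an upper bound on $\SR$, $\GR$ or $\GSR$ is a system of polynomial constraints on $T$.

\section{Multi-trek separation for directed graphs}\label{sec:directed}

\subsection{Multi-treks, separators and flows}

Directed paths have no repeated vertices and may consist of a single vertex. The next definition follows \cite{RS}.

\begin{definition}
A \emph{$k$-trek} between $S_1,\ldots,S_k$ is a tuple $P=(P_1,\ldots,P_k)$ of directed paths with a common source, its \emph{top}, such that $P_i$ ends in $S_i$. Two $k$-treks $P,Q$ have a \emph{sided intersection} on side $i$ if $P_i$ and $Q_i$ share a vertex. A tuple $(A_1,\ldots,A_k)$ of subsets of $V$ is a \emph{$k$-trek separator} if every such $k$-trek has some $P_i$ meeting $A_i$. Its size is $\sum_i\#A_i$.
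\end{definition}

We write $\tau$ for the least size of a separator. It has the following fractional version.

\begin{definition}
Given $y=(y_1,\ldots,y_k)$ with $y_i:V\to\R_{\ge0}$, the weight of a $k$-trek $P$ is $\sum_i\sum_{v\in P_i}y_i(v)$, and the cost of $y$ is $\sum_{i,v}y_i(v)$. Let $\tau^*$ be the least cost of a $y$ that gives every $k$-trek weight at least $1$. Let $\tau_m$ be the least cost of an integer-valued $y$ that gives every $k$-trek weight at least $m$.

A \emph{$k$-trek flow} assigns numbers $z_P\ge0$ to the $k$-treks so that $\sum_{P:\,v\in P_i}z_P\le1$ for all $i$ and $v$. Let $\nu^*$ be the largest value of $\sum_Pz_P$.
\end{definition}

Clearly $\tau_1=\tau$. Linear programming duality and the existence of rational optima give
\begin{equation}\label{eq:lp}
\nu^*=\tau^*=\min_m\tau_m/m.
\end{equation}
The integer flows are the families of $k$-treks without sided intersection.

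For $R,S\subseteq V$, let $\cut(R,S)$ be the least size of a set of vertices meeting every directed path from $R$ to $S$. The following consequence of the theorems of Lindstr\"om \cite{Lindstrom} and Menger is well known. Appendix~\ref{app} gives a proof that allows cycles.

\begin{lemma}\label{lem:paths}
We have $\rk B_{R,S}\le\cut(R,S)$ for all $\Lambda$, with equality for generic $\Lambda$.
\end{lemma}

We now express $\tau_m$ through ordinary cuts. An \emph{$m$-cover} of a finite set $J$ is a tuple $e$ of functions $e_1,\ldots,e_k:J\to\{0,\ldots,m\}$ with $\sum_ie_i(a)\ge m$ for every $a\in J$. Its level sets are $J_i^l(e)=\{a\in J:e_i(a)\ge l\}$.

\begin{lemma}\label{lem:levels}
With $J=V$ and $e$ ranging over the $m$-covers of $J$,
\[
\tau_m=\min_e\sum_{i=1}^k\sum_{l=1}^m\cut\bigl(J_i^l(e),S_i\bigr).
\]
\end{lemma}

\begin{proof}
Given $e$, choose a minimum cut $A_i^l$ between $J_i^l(e)$ and $S_i$, and let $y_i(u)=\#\{l:u\in A_i^l\}$. If $P$ has top $v$, then $P_i$ meets $A_i^l$ for each $l\le e_i(v)$. So $P$ has weight at least $\sum_ie_i(v)\ge m$. This proves the inequality $\le$.

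Conversely, let $y$ attain $\tau_m$. Let $d_i(v)$ be the least $y_i$-weight of a directed path from $v$ to $S_i$, or $\infty$ if there is none, and put $e_i(v)=\min(m,d_i(v))$. If all $d_i(v)$ are finite, then the minimizing paths form a $k$-trek, so $\sum_id_i(v)\ge m$. Hence $e$ is an $m$-cover. Define
\[
A_i^l=\{u: d_i(u)<\infty,\ d_i(u)-y_i(u)<l\le d_i(u)\}.
\]
Each $u$ lies in $A_i^l$ for at most $y_i(u)$ values of $l$, so $\sum_{i,l}\#A_i^l\le\tau_m$.

It remains to see that $A_i^l$ meets every path from $J_i^l(e)$ to $S_i$. Let $u$ be the last vertex of such a path with $d_i(u)\ge l$. If $u$ is the end of the path, then $d_i(u)=y_i(u)$. Otherwise the next vertex $u'$ satisfies $d_i(u)-y_i(u)\le d_i(u')<l$. In both cases $u\in A_i^l$.
\end{proof}

\subsection{Generic sums of rank-one tensors}

Let $J$ be a finite set, and fix arbitrary linear forms $f_{a,i}\in W_i^*$ for $a\in J$ and $i\in[k]$. For $c\in\C^J$ put
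\[
T_c=\sum_{a\in J}c_a\,f_{a,1}\otimes\cdots\otimes f_{a,k}.
\]
For an $m$-cover $e$ of $J$, define
\[
F_i^l(e)=\operatorname{span}\{f_{a,i}:a\in J_i^l(e)\},\qquad
\gamma(e)=\sum_{i=1}^k\sum_{l=1}^m\dim F_i^l(e),
\]
and let $\gamma_m$ be the minimum of $\gamma(e)$ over all $m$-covers.

\begin{theorem}\label{thm:rankone}
Let $m\geq 1$. For every $c$ we have $\rho_m(T_c)\le\gamma_m$. For generic $c$ we have $\rho_m(T_c)=\gamma_m$ and $\GR(T_c)=\gamma_1$.
\end{theorem}

\begin{proof}
\emph{Step 1: the upper bound.}
Let $e$ be an $m$-cover. Choose a basis of $W_i^*$ adapted to the chain $F_i^1(e)\supseteq\cdots\supseteq F_i^m(e)$, and let $(b_{i,j})_j$ be the dual basis. Let $w_i(j)$ be the number of spaces in the chain that contain the $j$-th basis form. The cost of $w$ is $\gamma(e)$, and $f_{a,i}(b_{i,j})=0$ whenever $w_i(j)<e_i(a)$. If $\sum_iw_i(j_i)<m$, then each $a$ has some $i$ with $w_i(j_i)<e_i(a)$. So \eqref{eq:weighting} holds, and $\rho_m(T_c)\le\gamma(e)$.

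\medskip\noindent
\emph{Step 2: a dimension bound.}
Let $\OO=\C[t]/(t^m)$ and $\mathcal X=\prod_{i<k}(W_i\otimes\OO)$, and let $d=\dim_\C\mathcal X$. For $c\in\OO^J$, the formula for $T_c$ defines an $\OO$-multilinear form. Consider the complex algebraic set
\[
Z=\{(c,x)\in\OO^J\times\mathcal X:\ T_c(x_1,\ldots,x_{k-1},\cdot)=0\text{ in }W_k^*\otimes\OO\},
\]
and write $Z_c\subseteq\mathcal X$ for its fiber over $c$. We claim that
\begin{equation}\label{eq:dimZ}
\dim Z\le m\,\#J+d-\gamma_m.
\end{equation}

Each $x\in\mathcal X$ determines an $m$-cover by
\[
e_i(a)=\operatorname{ord}_tf_{a,i}(x_i)\quad(i<k),\qquad
e_k(a)=\max\Bigl(0,\ m-\sum_{i<k}e_i(a)\Bigr),
\]
where $\operatorname{ord}_t0=m$. The points that determine a given $e$ form a locally closed set $\mathcal X_e$. For $x\in\mathcal X_e$ and $i<k$, the coefficient of $t^{l-1}$ in $x_i$ is annihilated by $F_i^l(e)$. Therefore
\[
\dim\mathcal X_e\le d-\sum_{i<k}\sum_{l=1}^m\dim F_i^l(e).
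\]
Fix $x\in\mathcal X_e$. The product $\prod_{i<k}f_{a,i}(x_i)$ is a unit times $t^{m-e_k(a)}$. So the $\C$-linear map $c\mapsto T_c(x,\cdot)$ on $\OO^J$ has image
\[
\sum_{a\in J}\OO\,t^{m-e_k(a)}f_{a,k}=\bigoplus_{l=1}^mt^{m-l}F_k^l(e),
\]
and its kernel has codimension $\sum_l\dim F_k^l(e)$. The part of $Z$ over $\mathcal X_e$ thus has dimension at most $m\,\#J+d-\gamma(e)$. There are finitely many $e$, so \eqref{eq:dimZ} follows.

By the theorem on dimensions of fibers, \eqref{eq:dimZ} implies
\begin{equation}\label{eq:fiber}
\dim Z_c\le d-\gamma_m\quad\text{for generic }c\in\OO^J.
\end{equation}
For $m=1$ this says that $\GR(T_c)\ge\gamma_1$. Step~1 and Lemma~\ref{lem:ranks} give $\GR(T_c)\le\SR(T_c)\le\gamma_1$, which proves the assertion on geometric rank.

\medskip\noindent
\emph{Step 3: lifting a weighting to $\OO$.}
Let $s=\max_{c\in\C^J}\rho_m(T_c)$. By Lemma~\ref{lem:ranks}(b) this is also the generic value, so it remains to prove $s\ge\gamma_m$.

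For each of the finitely many $w$ of cost at most $s$, consider the variety of pairs $(c,b)$, where $c\in\C^J$ and $b$ is a tuple of bases satisfying \eqref{eq:weighting} for $T_c$ and $w$. The projections of these varieties cover $\C^J$. Hence, for some $w$, an irreducible component dominates $\C^J$. In characteristic zero, a dominant map is a submersion at some nonsingular point \cite[Lemma~III.10.5]{Hartshorne}. By the implicit function theorem, there are a nonempty Euclidean open set $\Omega\subseteq\C^J$ and bases $b_{i,j}(c)$, holomorphic in $c\in\Omega$, that satisfy \eqref{eq:weighting} for $T_c$ and this fixed $w$.

Now let $c\in\OO^J$ have constant term in $\Omega$, and represent it by a vector of polynomials $c(t)$. Reduce the Taylor series of $b_{i,j}(c(t))$ modulo $t^m$. This gives elements $\beta_{i,j}\in W_i\otimes\OO$, which form $\OO$-bases because their constant terms form bases. They satisfy
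\begin{equation}\label{eq:lift}
T_c(\beta_{1,j_1},\ldots,\beta_{k,j_k})=0\text{ in }\OO\quad\text{whenever}\quad\sum_iw_i(j_i)<m.
\end{equation}

\medskip\noindent
\emph{Step 4: a large fiber.}
For such a $c$, let
\[
L=\prod_{i<k}\Bigl(\bigoplus_j\OO\,t^{w_i(j)}\beta_{i,j}\Bigr)\subseteq\mathcal X.
\]
This is a linear subspace of codimension $\sum_{i<k}\sum_jw_i(j)$. For $x\in L$, multilinearity and \eqref{eq:lift} show that
\[
T_c(x,\beta_{k,j})\in t^{m-w_k(j)}\OO,
\]
and the space on the right has complex dimension $w_k(j)$. So $Z_c\cap L$ is cut out in $L$ by $\sum_jw_k(j)$ polynomial equations. It contains $0$, and therefore has dimension at least $d-\sum_{i,j}w_i(j)\ge d-s$.

Thus $\dim Z_c\ge d-s$ on a nonempty Euclidean open subset of $\OO^J$. Comparing with \eqref{eq:fiber} gives $s\ge\gamma_m$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $G$ be a directed graph, let $k\ge2$, and let $S_1,\ldots,S_k\subseteq V$ be nonempty. Write $T=\CS$.
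\begin{enumerate}
\item[(a)] For every $\mathcal C^{(k)}\in\mathcal M^{(k)}(G)$,
\[
\GR(T)\le\PR(T)\le\SR(T)\le\tau,\qquad \GSR(T)\le\tau^*.
\]
\item[(b)] Fix any nonzero error cumulants $c_v$, $v\in V$. Then, for generic $\Lambda$,
\[
\GR(T)=\PR(T)=\SR(T)=\tau,\qquad \GSR(T)=\tau^*=\nu^*.
\]
\end{enumerate}
In particular, $\CS$ has slice rank at most $r$ throughout the model if and only if there is a $k$-trek separator of size at most $r$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:rankone} to the decomposition \eqref{eq:cp}, with $J=V$. Here $\dim F_i^l(e)$ is the rank of $B_{J_i^l(e),S_i}$. By Lemmas~\ref{lem:paths} and~\ref{lem:levels}, we have $\gamma_m\le\tau_m$ for all $\Lambda$ and $m$. Moreover, equality holds for all $m$ when $\Lambda$ is generic, since $B$ has only finitely many submatrices. So $\rho_m(T)\le\tau_m$ always, and (a) follows from Lemma~\ref{lem:ranks} and \eqref{eq:lp}.

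For (b), take $m_0$ from Lemma~\ref{lem:ranks}(a). Choose a generic $\Lambda'$, and then a generic $c'\in\C^V$ with nonzero entries. By Theorem~\ref{thm:rankone}, the resulting subtensor $T'$ satisfies
\begin{equation}\label{eq:witness}
\GR(T')=\tau,\qquad\rho_{m_0}(T')=\tau_{m_0}.
\end{equation}
We transfer this to the given $c$ by rescaling the variables. Choose $\delta_v\in\C\setminus\{0\}$ with $\delta_v^kc'_v=c_v$, and put $\lambda_{uv}=\delta_u^{-1}\lambda'_{uv}\delta_v$. Then $B_{vs}=\delta_v^{-1}B'_{vs}\delta_s$, so the subtensor with parameters $(\Lambda,c)$ has entries
\[
T_{s_1,\ldots,s_k}=\delta_{s_1}\cdots\delta_{s_k}T'_{s_1,\ldots,s_k}.
\]
It differs from $T'$ by changes of basis, so it also satisfies \eqref{eq:witness}.

For the given $c$, the conditions $\GR(T)\ge\tau$ and $\rho_{m_0}(T)\ge\tau_{m_0}$ therefore hold at one complex $\Lambda$. They are Zariski open by Lemma~\ref{lem:ranks}, so they hold for generic $\Lambda$, real or complex. For such $\Lambda$ we get $\GSR(T)\ge\tau_{m_0}/m_0\ge\tau^*$. Together with (a), this proves (b).
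\end{proof}

For $k=2$, Theorem~\ref{thm:main} is the trek separation theorem for directed graphs \cite{STD,DST}. For sets of equal size, Lemma~\ref{lem:ranks}(d) gives a criterion that treats all invariants at once.

\begin{corollary}\label{cor:invariants}
Suppose that $\#S_1=\cdots=\#S_k=n$. All nonconstant homogeneous $\mathrm{SL}_n(\C)^k$-invariants of $\CS$ vanish on $\mathcal M^{(k)}(G)$ if and only if there is no $k$-trek flow of value $n$.
\end{corollary}

\begin{remark}
(a) If some $c_v$ are zero, as for Gaussian errors when $k\ge3$, take $J=\{v:c_v\ne0\}$ in Lemma~\ref{lem:levels} and in the proof above, with $\delta_v=1$ outside $J$. The theorem then holds with only the $k$-treks whose top lies in $J$ being counted.

(b) Step~1 of the proof of Theorem~\ref{thm:rankone} works over $\R$, and ranks defined by real decompositions are at least their complex counterparts. So the theorem also holds for real slice rank and real partition rank. In statistical terms, $\tau$ is generically the least total codimension of subspaces $U_i\subseteq\R^{S_i}$ such that $\operatorname{cum}(x_1^TX_{S_1},\ldots,x_k^TX_{S_k})=0$ for all $x_i\in U_i$.
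\end{remark}

\begin{example}\label{ex:hypergraph}
Let $S_1,\ldots,S_k$ be disjoint, and let $\Phi\subseteq S_1\times\cdots\times S_k$. For each $\phi\in\Phi$, add a source vertex with edges to the $k$ entries of $\phi$. Then $\CS$ ranges over all tensors supported in $\Phi$, and the $k$-treks correspond to the elements of $\Phi$. In a separator, a source used on side $i$ can be replaced by its child in $S_i$. Hence $\tau$ and $\tau^*$ are the vertex cover number and the fractional vertex cover number of the hypergraph $\Phi$.

Now let $k\ge3$, identify each $S_i$ with $\{0,1\}$, and let $\Phi$ consist of all words with one of the prefixes below.
\[
\begin{array}{l|ccc}
\text{prefixes}&\nu&\GSR=\tau^*&\SR=\tau\\\hline
0&1&1&1\\
100,\ 010,\ 001&1&3/2&2\\
000,\ 011,\ 101,\ 110&1&2&2
\end{array}
\]
In the last two rows, an optimal flow gives each prefix weight $1/2$, spread evenly over its continuations. In the second row, an optimal $y$ gives weight $1/2$ to the symbol $0$ on each of the first three sides.

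In every row, any two words agree in some position, so the determinant used in \cite{RS} vanishes. It cannot tell the three graphs apart. Theorem~\ref{thm:main} distinguishes all three, and shows that only the first has a bottleneck of width one.
\end{example}

\begin{remark}
The criterion in Corollary~\ref{cor:invariants} can be checked in polynomial time. Indeed, $\nu^*$ is the maximum of $\sum_vz_v$ over all $z\ge0$ such that, for each $i$, the supplies $z_v$ can be routed to $S_i$ with unit vertex capacities. To see this, decompose each of the $k$ routings into paths and couple the paths that start at the same vertex. This is a linear program of polynomial size. In contrast, computing $\tau$ is NP-hard already for $k=3$, by Example~\ref{ex:hypergraph} and \cite[Section~8.1]{BILPS}.
\end{remark}

\subsection{Determinants revisited}

The determinant of an $n\times\cdots\times n$ tensor is defined in \cite{RS} by
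\[
\det T=\sum_{\sigma_2,\ldots,\sigma_k\in\mathfrak S_n}\sign(\sigma_2)\cdots\sign(\sigma_k)\prod_{j=1}^nT_{j,\sigma_2(j),\ldots,\sigma_k(j)}.
\]
When all $\#S_i=n$, a \emph{$k$-trek system} is a family of $n$ $k$-treks whose endpoints on side $i$ exhaust $S_i$, for each $i$. For even $k$ and acyclic $G$, the next statement is \cite[Theorem~18]{RS}, and we follow the same argument. For odd $k$ it differs from that theorem, because $\det$ is then symmetric rather than alternating in the first direction.

\begin{proposition}\label{prop:det}
Let $G$ be a directed graph, and let all $\#S_i=n$. Put $K=\{1,\ldots,k\}$ if $k$ is even, and $K=\{2,\ldots,k\}$ if $k$ is odd. Then $\det\CS$ vanishes on $\mathcal M^{(k)}(G)$ if and only if every $k$-trek system has a sided intersection on some side in $K$.
\end{proposition}

\begin{proof}
Substitute \eqref{eq:cp} into the determinant and sum over $\sigma_2,\ldots,\sigma_k$. This gives a sum over $(v_1,\ldots,v_n)\in V^n$ in which each side $i\ge2$ contributes the determinant of the rows $v_1,\ldots,v_n$ of $B_{V,S_i}$. Tuples with a repeated vertex contribute zero. Reordering a tuple by $\pi$ multiplies the product of these determinants by $\sign(\pi)^{k-1}$. Hence
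\begin{equation}\label{eq:detexp}
\det\CS=\sum_{\#R=n}\Bigl(\prod_{v\in R}c_v\Bigr)\,D(B_{R,S_1})\prod_{i=2}^k\det B_{R,S_i},
\end{equation}
where $D=\det$ for even $k$ and $D=\per$ for odd $k$.

Different sets $R$ give different monomials in $c$. So the sum is nonzero exactly when, for some $R$, all $k$ factors are nonzero functions of $\Lambda$. By Lemma~\ref{lem:paths} and Menger's theorem, $\det B_{R,S_i}$ is nonzero exactly when there are $n$ disjoint paths from $R$ to $S_i$. For small positive edge weights, $B_{vs}$ is positive if there is a path from $v$ to $s$, and otherwise it is identically zero. So $\per B_{R,S_1}$ is nonzero exactly when $R$ can be matched to $S_1$ by paths, which may intersect. Finally, a system with no intersection on side $2$ has $n$ distinct tops, which form such a set $R$.
\end{proof}

\begin{example}\label{ex:odd}
Let $k\ge3$ be odd, and let $G$ have edges $1\to3$, $2\to3$ and $3\to4$. Take $S_1=\{3,4\}$ and $S_2=\cdots=S_k=\{1,2\}$. The first path of every $k$-trek contains the vertex $3$. So $\tau=1$, and every system has a sided intersection. Nevertheless, \eqref{eq:detexp} gives
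\[
\det\CS=2c_1c_2\lambda_{13}\lambda_{23}\lambda_{34}\neq0.
\]
Thus Theorem~18 and Corollary~24 of \cite{RS} fail as stated for odd $k$. Theorem~\ref{thm:main} has no parity restriction, and gives generic slice rank $1$ here.
\end{example}

\section{Hidden variables}\label{sec:hidden}

Hidden variables that are listed as vertices of $G$ are already covered by Theorem~\ref{thm:main}: choose the $S_i$ among the observed vertices, and let separators use any vertices. We now treat confounding whose structure is not specified.

As in \cite{RS}, a \emph{mixed graph} $G=(V,\mathcal D,\mathcal H)$ has in addition a family $\mathcal H$ of subsets of $V$, its \emph{multidirected edges}. The model $\mathcal M^{(k)}(G)$ consists of the tensors \eqref{eq:tucker} in which $\mathcal E^{(k)}$ is symmetric and vanishes at $(v_1,\ldots,v_k)$ unless these vertices coincide or lie in a common $h\in\mathcal H$. Likewise, the $k$ sources of a $k$-trek must now coincide or lie in a common $h\in\mathcal H$. Separators, flows and systems are defined as before.

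\begin{theorem}\label{thm:hidden}
Let $G$ be a mixed graph, possibly with directed cycles. The inequalities of Theorem~\ref{thm:main}(a) hold on $\mathcal M^{(k)}(G)$, and the equalities of Theorem~\ref{thm:main}(b) hold for generic $(\Lambda,\mathcal E^{(k)})$. Corollary~\ref{cor:invariants} and Proposition~\ref{prop:det} hold as well.
\end{theorem}

\begin{proof}
We adapt the reduction to directed graphs used in \cite{STD,RS}. One hidden vertex per multidirected edge does not in general reproduce the model, so we use many. Let $M=\binom{p+k-1}{k}+1$, so that $M>p$. Form a directed graph $\widetilde G$ by replacing each $h\in\mathcal H$ with $M$ new source vertices, called copies of $h$, each having an edge to every vertex of $h$.

\emph{The models agree on $V$.} The restriction to $V$ of a tensor in $\mathcal M^{(k)}(\widetilde G)$ is given by \eqref{eq:tucker} with
\[
\mathcal E^{(k)}=(\text{a diagonal tensor})+\sum_uc_u\,\lambda_u^{\otimes k}.
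\]
Here $u$ runs over the copies, and $\lambda_u\in\R^V$ lists the weights of the edges leaving $u$. Such an $\mathcal E^{(k)}$ is allowed in $G$. Conversely, every allowed $\mathcal E^{(k)}$ is a diagonal tensor plus a sum of symmetric tensors supported on the sets $h^k$. The symmetric tensors supported on $h^k$ form a space of dimension less than $M$, which is spanned by $k$-th powers of vectors supported on $h$. So every allowed $\mathcal E^{(k)}$ has the displayed form.

\emph{The graph parameters agree.} Deleting a hidden top turns a $k$-trek of $\widetilde G$ into a $k$-trek of $G$. Conversely, a $k$-trek of $G$ with sources in $h$ lifts through any copy of $h$.

A separator in $G$ is therefore a separator in $\widetilde G$. A smallest separator in $\widetilde G$ has size at most $\#S_1<M$, so it avoids some copy of each $h$. Its restriction to $V$ is then a separator in $G$. Hence $\tau$ is the same in both graphs.

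A flow in $\widetilde G$ projects to a flow in $G$ of the same value. A flow in $G$ has value at most $p$, so it lifts to $\widetilde G$ if we spread each trek evenly over the $M$ copies of a suitable $h$. Hence $\nu^*=\tau^*$ is the same in both graphs.

Finally, a $k$-trek system in $G$ can be lifted through distinct copies, which creates no new intersections. Projecting a system from $\widetilde G$ creates none either.

The inequalities and the two vanishing criteria now follow from the corresponding results for $\widetilde G$. Theorem~\ref{thm:main}(b) for $\widetilde G$ gives a parameter point of $G$ at which $\GR=\tau$ and $\GSR=\tau^*$. By Lemma~\ref{lem:ranks}, these equalities then hold generically.
\end{proof}

\section{Determinants of higher-order moments}\label{sec:moments}

Let $\mathcal N^{(k)}$ be the tensor of $k$-th moments of $X$. A \emph{$k$-split-trek} is a tuple of $k$ directed paths in which every source is shared by at least two of the paths. Robeva and Seby conjectured that $\det\NS$ vanishes on the model if and only if every system of $k$-split-treks between $S_1,\ldots,S_k$ has a sided intersection \cite[Conjecture~42]{RS}.

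For $k=3$, moments are cumulants, and Example~\ref{ex:odd} contradicts the ``if'' direction. For larger $k$ the ``only if'' direction fails, regardless of parity.

\begin{theorem}\label{thm:moments}
For every $k\ge4$ there are an acyclic graph on four vertices and sets $S_1,\ldots,S_k$ of size two with the following properties. There is a system of $k$-split-treks without sided intersection, and yet $\det\NS=0$ for all edge weights and all independent centered errors with finite $k$-th moments. For $k=4$, the subtensor in addition has slice rank at most one.
\end{theorem}

\begin{proof}
Let $k=4$, let the only edge be $1\to2$, and take
\[
S_1=\{2,4\},\qquad S_2=\{2,3\},\qquad S_3=\{1,2\},\qquad S_4=\{3,4\}.
\]
The split-treks $(1\to2,\ 3,\ 1,\ 3)$ and $(4,\ 2,\ 2,\ 4)$ form a system without sided intersection. The blocks $(X_1,X_2)$, $X_3$ and $X_4$ are independent and centered. So a moment vanishes if $X_3$ or $X_4$ occurs in it exactly once. The only entries of the subtensor that can be nonzero are therefore
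\[
\mathcal N^{(4)}_{2,3,j,3}=\mathbb E[X_3^2]\,\mathbb E[X_2X_j],\qquad
\mathcal N^{(4)}_{4,2,j,4}=\mathbb E[X_4^2]\,\mathbb E[X_2X_j],\qquad j\in S_3.
\]
The subtensor is thus the product of the vector $(\mathbb E[X_2X_j])_{j\in S_3}$ and a tensor in the other three directions, so its slice rank is at most one. In the determinant, the product of entries does not depend on $\sigma_3$, and the sum over $\sigma_3$ gives zero.

For $k\ge5$, take the graph with no edges, and let
\[
S_1=\cdots=S_{k-3}=\{1,2\},\qquad S_{k-2}=S_{k-1}=S_k=\{3,4\}.
\]
Since $k-3\ge2$, the tuples $(1,\ldots,1,3,3,3)$ and $(2,\ldots,2,4,4,4)$ are split-treks. They form a system without sided intersection. The subtensor is the tensor product of a moment tensor of $(X_1,X_2)$ and the third moment tensor of $(X_3,X_4)$, which is diagonal. The sum over the last three permutations therefore splits off from the determinant as the factor
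\[
\sum_{\sigma\in\mathfrak S_2}\sign(\sigma)^3\,\mathbb E[X_3^3]\,\mathbb E[X_4^3]=0.\qedhere
\]
\end{proof}

In the example for $k=4$, blocking the two disjoint split-treks takes at least two vertices. So Theorem~\ref{thm:main} also becomes false if cumulants and treks are replaced by moments and split-treks.

\begin{remark}
A correct criterion for moment determinants would have to account for delicate cancellations. Take $V=[n]\times[n]$ with no edges and $k=2n$, and let the $S_i$ be the rows and the columns. Since $k$ is even, we may also sum over a permutation of the first direction and divide by $n!$. Each variable then occurs exactly twice in each term, and the term is zero unless both occurrences lie in the same factor. Recording the index of this factor identifies the surviving terms with Latin squares of order $n$. The sign of a term is the product of the signs of the rows and columns of the square. Hence
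\[
\det\NS=\frac{\#\{\text{even Latin squares}\}-\#\{\text{odd Latin squares}\}}{n!}\prod_{v\in V}\mathbb E[X_v^2].
\]
For even $n$, the nonvanishing of this expression is the Alon--Tarsi conjecture \cite{AT}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The three numbers that agree in the classical trek separation theorem come apart in higher order, and each has its own algebraic meaning. Disjoint $k$-trek systems govern the determinant, with a correction in odd order. Fractional flows give the $G$-stable rank, and smallest separators give the slice, partition and geometric ranks. These statements hold in the presence of cycles and hidden variables.

Some questions remain. We have not found a graphical formula for the ranks of moment subtensors, and Theorem~\ref{thm:moments} rules out the natural candidate. For applications, one would also like a calibrated test of the hypothesis $\SR(\CS)\le r$ from samples. By Theorem~\ref{thm:main}, for generic parameters this would be a test for a $k$-trek separator of size at most $r$.

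\appendix
\section{Proofs of Lemmas~\ref{lem:ranks} and~\ref{lem:paths}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ranks}(a) and (b)]
Given a $1$-weighting, expand $T$ in the dual bases. Every nonzero term contains a basis form of weight one, and grouping the terms by such a form gives $\SR(T)\le\rho_1(T)$. Conversely, take a slice decomposition. In each $W_i^*$, choose a basis of the span of the linear factors used in direction $i$, and extend it to a basis of $W_i^*$. Give weight one to the former basis elements and weight zero to the rest. This shows $\rho_1(T)\le\SR(T)$.

For a support $\Phi\subseteq[n_1]\times\cdots\times[n_k]$, consider the linear program that minimizes $\sum_{i,j}w_i(j)$ subject to $0\le w\le1$ and $\sum_iw_i(j_i)\ge1$ on $\Phi$. It has a rational optimal solution. Let $m_0$ be a common denominator of such solutions for the finitely many $\Phi$. The least value of these programs, over the supports of $T$ in all bases, is at most $\rho_m(T)/m$ for every $m$. It equals $\rho_{m_0}(T)/m_0$, which proves (a).

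For (b), order each basis so that $w_i$ is nondecreasing, and let $U_{i,j}$ be the span of $b_{i,1},\ldots,b_{i,j}$. Condition \eqref{eq:weighting} says that $T$ vanishes on $U_{1,j_1}\times\cdots\times U_{k,j_k}$ whenever $\sum_iw_i(j_i)<m$. This is a closed condition on $T$ and the $k$ flags. Flag varieties are projective, so the set of $T$ that admit such flags is closed. Now take the union over the finitely many $w$ of cost at most $s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Let $A$ be a minimum cut. Let $U$ be the set of vertices outside $A$ from which every path to $S$ meets $A$. Then $R\subseteq U\cup A$ and $U\cap S=\emptyset$, and every child of a vertex in $U$ lies in $U\cup A$. The identity $B=I+\Lambda B$ gives
\[
(I-\Lambda_{U,U})B_{U,S}=\Lambda_{U,A}B_{A,S}.
\]
For generic $\Lambda$, the matrix $I-\Lambda_{U,U}$ is invertible. The rows of $B_{R,S}$ then lie in the row space of $B_{A,S}$, so $\rk B_{R,S}\le\#A$. By continuity, this bound holds for all $\Lambda$.

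By Menger's theorem, there are $\#A$ vertex-disjoint paths from $R$ to $S$. Give their edges weight $1$ and all other edges weight $0$. Then $\Lambda$ is nilpotent, and the submatrix of $B$ indexed by the starting points and endpoints of these paths is a permutation matrix. The corresponding minor is therefore nonzero for generic $\Lambda$.
\end{proof}

\end{document}
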